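\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry,hyperref}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tp}[1]{\mathsf{#1}}
\DeclareMathOperator{\Alp}{Alp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dz}{dz}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rO}{O}
\DeclareMathOperator{\SL}{SL}
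\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{2-weights of spin groups and of groups of type $\tp F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Yu and Zhang verified the inductive blockwise Alperin weight condition at the prime 2 for simple groups of types $\tp B_n$, $\tp D_n$, ${}^2\tp D_n$ and $\tp F_4$, starting from a classification of radical subgroups. We give a short proof of their two main theorems. It uses the same reduction to quasi-isolated blocks, but needs neither that classification nor unitriangular basic sets for these blocks. The principal Brauer characters of a spin group are handled by restriction to unipotent elements, and its principal weights by a Sylow argument. The weights of $\tp F_4(q)$ are then counted from those of $\Spin_9(q)$ and $\Spin_8^+(q)$.
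\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Let $G$ be a finite group and $p$ a prime. A \emph{weight} of $G$ consists of a $p$-subgroup $R$ and an irreducible character of $N_G(R)/R$ of defect zero. Such a subgroup is radical, that is, $R=O_p(N_G(R))$, and the usual way to find the weights is to list the radical subgroups first. We show how to do without this list for spin groups and for groups of type $\tp F_4$ when $p=2$.

\vspace{0.5em}
\noindent{\bf Alperin weight conjecture.}
Alperin \cite{Al87} conjectured that every block has as many irreducible Brauer characters as conjugacy classes of weights. Following Navarro and Tiep \cite{NT11}, Sp\"ath \cite{Sp13} reduced this to a stronger statement on simple groups, the inductive blockwise Alperin weight (BAW) condition. A proof of the numerical conjecture has recently been announced in \cite{Op26}. The inductive condition also involves automorphisms and extensions of characters, and we make no use of \cite{Op26}.

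\vspace{0.5em}
\noindent{\bf Earlier work.}
Building on Alperin--Fong \cite{AF90}, An \cite{An93} studied the 2-weights of the classical groups, and An--Conder \cite{AC95} compared their number with the number of unipotent classes. Feng and Malle \cite{FM22} verified the inductive condition for type $\tp C$ at the prime 2. Types $\tp B$, $\tp D$ and $\tp F_4$ were settled by Feng, Yu and Zhang \cite{FYZ}. On the local side they classify radical 2-subgroups, and sort 37 candidates for the principal weight subgroups of $\tp F_4(q)$. On the global side they use the unitriangular basic sets of Chaneb \cite{Ch21}, which come from generalised Gelfand--Graev characters. These characters also appear in the later work of B.~Zhang \cite{Zh26} on type $\tp B$, which builds on \cite{FYZ}.

\vspace{0.5em}
\noindent{\bf Method of proof.}
There are three steps.

First, restriction to unipotent elements maps the lattice of principal Brauer characters of a spin group isomorphically onto the lattice of functions on its unipotent classes (Proposition~\ref{P:restriction}). This follows from formal properties of Lusztig induction, in the spirit of Geck--Hiss \cite{GH91}. Conlon's theorem turns the isomorphism into an equivariant bijection. The use of Conlon's theorem for such a purpose is not new; it is applied to basic sets in \cite{FW26,Zh26}.

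Secondly, we find the principal weights of $\rO(V)$ directly. The list is known \cite{An93,FYZ}, and the passage through direct products, wreath products and groups of symplectic type goes back to \cite{AF90,An93}. The shortcut is that, in a principal weight subgroup of symplectic type, the centralizer of the extraspecial factor must be a Sylow subgroup of a smaller orthogonal group. This removes nearly all case distinctions. The notion of parity, the use of generating functions and the idea behind our treatment of triality are taken from \cite{FYZ}.

Thirdly, for $\tp F_4(q)$ we use the subgroup of $Z(R)$ called $B(R)$ in \cite{FYZ}. We do not compute it for individual subgroups $R$. Instead, it yields a formula (Proposition~\ref{P:F4}) which counts the weights of both quasi-isolated blocks of positive defect: there are $26-7+7$ and $6-0+3$ of them.

\vspace{0.5em}
\noindent{\bf Main results.}
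In this way we recover \cite[Theorems~1 and~2]{FYZ} in full.

\begin{mainthm}\label{T:BD}
Let $S$ be a finite simple group of type $\tp B_n$, $\tp D_n$ or ${}^2\tp D_n$ whose Schur multiplier is not exceptional. Then all 2-blocks of $S$ satisfy the inductive BAW condition.
\end{mainthm}

\begin{mainthm}\label{T:F4}
If $q$ is odd, then $\tp F_4(q)$ satisfies the inductive BAW condition at the prime 2.
\end{mainthm}

Like \cite{FYZ}, we rely on the reduction to quasi-isolated blocks of Feng--Li--Zhang \cite{FLZ22}, as completed in the preprint \cite{FW26} of Feng and Wu, and on the known cases of other types which that reduction requires. These inputs are stated at the start of Section~\ref{S:BAW}. No statement of \cite{FYZ} is used in our arguments.

\vspace{0.5em}
\noindent{\bf Structure of this paper.}
Section~\ref{S:prelim} contains four general lemmas. Section~\ref{S:orth} describes the principal weights of orthogonal groups together with the action of automorphisms. The counting formula for $\tp F_4(q)$ is proved in Section~\ref{S:F4}. Section~\ref{S:BAW} treats Brauer characters and completes the proofs of Theorems~\ref{T:BD} and~\ref{T:F4}.

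\section{Preliminaries}\label{S:prelim}

\noindent{\bf Notation.}
Blocks, weights and Brauer characters are taken at the prime 2, and $q=r^f$ is a power of an odd prime $r$. We fix a sufficiently large complete discrete valuation ring $\cO$ of characteristic zero, with residue field $k$ of characteristic 2.

For a finite group $X$, let $B_0(X)$ be its principal block and $\dz(X)$ its set of irreducible characters of defect zero. We write $\bl(\chi)$ for the block of $\chi$, and $\chi^0$ for its restriction to the elements of odd order. A weight $(R,\varphi)$ belongs to the block $\bl(\varphi)^X$, and $\Alp(B)$ is the set of conjugacy classes of weights belonging to $B$. We identify the blocks, Brauer characters and weights of $X$ with those of its quotient by a central 2-subgroup.

Put $\Out_X(R)=N_X(R)/RC_X(R)$. A 2-subgroup $R$ is \emph{centric} if $Z(R)$ is a Sylow 2-subgroup of $C_X(R)$; then $RC_X(R)=R\times O_{2'}(C_X(R))$. For a weight $(R,\varphi)$, the constituents of $\varphi$ on $RC_X(R)/R$ have defect zero. By Brauer's third main theorem, the weight belongs to $B_0(X)$ exactly when they are trivial. So the \emph{principal weights} are the pairs $(R,\varphi)$ with $R$ centric and $\varphi\in\dz(\Out_X(R))$. We then call $R$ a \emph{principal weight subgroup}.

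\subsection{The inductive BAW condition}\label{SS:condition}

Let $B$ be a block of a non-abelian simple group $S$. An $\Aut(S)_B$-equivariant bijection $\IBr(B)\to\Alp(B)$ is an \emph{iBAW-bijection} if the following holds whenever $\psi$ is sent to the class of $(R,\varphi)$. With $A=\Aut(S)_\psi$, there are extensions $\tilde\psi\in\IBr(A)$ of $\psi$ and $\tilde\varphi\in\IBr(N_A(R)_\varphi)$ of $\varphi^0$ such that
\[\bl(\tilde\varphi|_{N_J(R)_\varphi})^J=\bl(\tilde\psi|_J)\qquad\text{for all }S\le J\le A.\]
The existence of such a bijection is the inductive BAW condition for $B$; see \cite[Def.~4.1]{Sp13} and \cite[Def.~3.2]{KS16}. By \cite[Thm.~4.4]{Sp17} it can be expressed through character triples, as in \cite[Def.~3.5]{FLZ22}, and in that form it passes to central extensions by 2-groups (see \cite[\S2]{Zh26}). Blocks of defect zero satisfy the condition. If $S$ has trivial Schur multiplier and $\Out(S)$ is cyclic, then an equivariant bijection is enough \cite[Lemma~2.10]{Sc16}.

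\begin{lem}\label{L:extension}
Suppose that $\Out(S)$ has a normal 2-subgroup with cyclic quotient, or that $S=P\Omega_8^+(q)$. Then every $\Aut(S)$-equivariant bijection $\IBr(B_0(S))\to\Alp(B_0(S))$ is an iBAW-bijection.
\end{lem}

\begin{proof}
In the above notation, let $(X,N,\theta)$ be either $(A,S,\psi)$ or $(N_A(R)_\varphi,N_S(R),\varphi^0)$. In both cases $X/N\cong A/S$. Note that $C_A(R)$ fixes $\varphi$, as it acts trivially on $\Out_S(R)$. By the third main theorem, it suffices to extend $\theta$ to $X$ so that the restriction to each intermediate group lies in the principal block.

There are subgroups $N\le K\le H\le M\le X$ with the following properties: $|X:M|\le2$; the group $H/N$ is an abelian complement to a normal Sylow 2-subgroup of $M/N$; the group $H/K$ is cyclic; and $K=NC_K(P)$ for a Sylow 2-subgroup $P$ of $N$. Under the first hypothesis, take $K=N$ and $M=X$. Under the second, $\Out(S)=\fS_4\times\langle\phi\rangle$ with $\phi$ a field automorphism. Let $M/N$ be the intersection of $X/N$ with $\mathfrak A_4\times\langle\phi\rangle$, and $K/N$ the odd part of its intersection with $\langle\phi\rangle$. A field automorphism of odd order centralizes a subgroup of odd index in $S$. So its outer class has a representative centralizing $P$. In the local case this representative centralizes $R\le P$, and hence fixes $\varphi$. Thus $K=NC_K(P)$.

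By Alperin's theorem \cite{Al76}, restriction is a bijection $\IBr(B_0(K))\to\IBr(B_0(N))$. So $\theta$ has an $H$-invariant extension to $K$. It therefore extends to $H$, and then to $M$ \cite[Thms.~8.11, 8.12, 8.29]{Na98}. The groups $M/N$ and $H/N$ have the same irreducible Brauer characters, all linear. Hence restriction is a bijection from the extensions of $\theta$ to $M$ onto $\IBr(H\mid\theta)$. The members of $\IBr(H\mid\theta)$ in $B_0(H)$ form one orbit under a subgroup of $\IBr(H/N)$, so their number is odd. As $X=MN_X(H)$, one of the corresponding extensions to $M$ is $X$-invariant. Let $\sigma$ be a representation over $k$ affording its extension to $X$.

Let $x\in X$. The group $N\langle x_{2'}\rangle$ is conjugate to a normal subgroup of $H$, so the restriction of $\sigma$ to it lies in the principal block. The same holds for $N\langle x\rangle$, in which it is normal of 2-power index. The $N$-orbit $x^N$ is a conjugacy class of $N\langle x\rangle$, so $\sigma$ maps its sum to the scalar $|x^N|$. Every conjugacy class of an intermediate group $J$ is a union of such orbits. Thus $\sigma|_J$ has the central character of $B_0(J)$.
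\end{proof}

\begin{lem}[Conlon \cite{Co68}]\label{L:Conlon}
Let $A$ be a finite group having a normal 2-subgroup with cyclic quotient. Then a finite $A$-set $\cX$ is determined up to isomorphism by the $\cO A$-module $\cO[\cX]$.
\end{lem}

\begin{proof}
Let $H\le A$ and $P=O_2(H)$. The Brauer quotient of $k[\cX]$ at $P$ is $k[\cX^P]$, and its Brauer character takes the value $|\cX^H|$ at a generator of $H/P$. By Burnside's theorem these numbers determine $\cX$.
\end{proof}

\subsection{Properties of principal weights}

\begin{lem}\label{L:absorb}
Let $R$ be a principal weight subgroup of $X$, and $N=N_X(R)$.
\begin{enumerate}[\rm(1)]
\item Every 2-subgroup $T$ of $X$ normalized by $N$ lies in $R$.
\item If a 2-element of $N$ acts trivially on all factors of a characteristic series of $R$, then it lies in $R$.
\item $\Out_X(R)$ acts faithfully on $R/\Phi(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
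We have $O_2(\Out_X(R))=1$, because this group has a character of defect zero. So a normal subgroup of $N$ which induces a 2-group on $R$ lies in $RC_X(R)$, and its 2-elements lie in $R$. Apply this to $N_T(R)$, to the stabilizer of the series, and to the kernel of the action on $R/\Phi(R)$. In the first case we get $N_{TR}(R)=R$, whence $TR=R$.
\end{proof}

The next lemma is a form of the Clifford theory of weights; compare \cite{NT11,BS22}.

\begin{lem}\label{L:DGN}
Let $G\unlhd X$ have 2-power index. Consider the pairs $(R,\theta)$, where $(R,\varphi)$ is a principal weight of $X$ and $\theta$ is an irreducible constituent of $\varphi|_{RN_G(R)}$. Their $G$-classes are in bijection with $\Alp(B_0(G))$, compatibly with all automorphisms of $X$ preserving $G$. The stabilizer in $X$ of the class of $(R,\theta)$ is $RG$.
\end{lem}

\begin{proof}
Let $R$ be any 2-subgroup of $X$. The subgroup $RN_G(R)$ is normal of 2-power index in $N_X(R)$. Comparing degrees, we see that $\dz(N_X(R)/R)$ consists of the characters induced from those $\theta\in\dz(RN_G(R)/R)$ for which
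\begin{equation}\label{E:stab}
N_X(R)_\theta=RN_G(R).
\end{equation}
This gives the last assertion.

Put $Q=R\cap G$ and $Y=N_G(Q)$, and use bars modulo $Q$. Then $\overline{RN_G(R)}=\bar R\times C_{\bar Y}(\bar R)$. Brauer's first main theorem matches the characters $\theta\in\dz(C_{\bar Y}(\bar R))$ with the $R$-invariant $\eta\in\dz(\bar Y)$ such that the unique block of $\bar Y\bar R$ covering $\eta$ has defect group $\bar R$. This is the Dade--Glauberman--Nagao correspondence \cite[\S4]{NT11}. Let $T=N_X(Q)_\eta$. The Frattini argument gives $N_T(YR)=YN_X(R)_\theta$. As $T/Y$ is a 2-group, \eqref{E:stab} is equivalent to $T=YR$. Conversely, a weight $(Q,\eta)$ of $G$ determines $T$, and the defect groups $\bar R$ of the block of $\bar T$ covering $\eta$ form one $\bar Y$-class of complements to $\bar Y$. We obtain a natural bijection between the $G$-classes of pairs satisfying \eqref{E:stab} and the classes of weights of $G$.

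The block of $N_T(R)$ containing $\theta$ induces to the unique block of $T$ covering $\bl(\eta)$. By the third main theorem, $\eta$ lies in the principal block if and only if $\theta$ does. This holds if and only if the induced character $\varphi$ lies in the principal block.
\end{proof}

\section{Principal 2-weights of orthogonal groups}\label{S:orth}

Let $V$ be a non-degenerate orthogonal space over $\bbF_q$. Let $\ell_+$ and $\ell_-$ be the lines of square and non-square discriminant, so that $\ell_-\perp\ell_-\cong\ell_+\perp\ell_+$. We call $V$ \emph{standard} if it has an orthonormal basis. Pairs $(V,R)$ with $R\le\rO(V)$ are considered up to isometry, and $\Out_V(R)$ stands for $\Out_{\rO(V)}(R)$. A principal weight subgroup of $\rO(V)$ is \emph{basic} if $-1$ is its only central involution.

We shall use that each of $\GL_c(2)$, $\Sp_{2\gamma}(2)$ and $\Omega^+_{2\gamma}(2)$ has exactly one character of defect zero, the Steinberg character \cite[Thm.~6.18]{CE04}. Here $\Omega^+_{2\gamma}(2)$ is the subgroup of index 2 in $\rO^+_{2\gamma}(2)$ preserving each family of maximal singular subspaces. It follows that $\dz(\rO^+_{2\gamma}(2))=\emptyset$.

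\subsection{Subgroups of symplectic type}

Let $U_1$ be the standard plane. The dihedral group $\rO(U_1)$ has a Sylow 2-subgroup $D=\langle\rho,\diag(1,-1)\rangle$, with $\rho$ a rotation. We have $|D|\ge16$ if 2 is a square in $\bbF_q$, and $|D|=8$ otherwise. For the other plane the Sylow 2-subgroups have order 4.

Put $U_\gamma=U_1^{\otimes\gamma}$. Let $E_\gamma\le\rO(U_\gamma)$ be the $\gamma$-th tensor power of the group of signed $2\times2$ permutation matrices, with $E_0=\{\pm1\}$. For $\gamma\geq1$ it is extraspecial of plus type. Define
\[S_\gamma=E_\gamma\otimes D\le\rO(U_{\gamma+1})\qquad(\gamma\ge0).\]
This group is absolutely irreducible, hence centric. If $|D|=8$, then $S_\gamma=E_{\gamma+1}$.

Let $x\in\rO(V)$ with $x^2=-1$. Then $1+x$ is a similarity with multiplier 2, and
\begin{equation}\label{E:transvection}
(1+x)y(1+x)^{-1}=\begin{cases}y&\text{if }yx=xy,\\xy&\text{if }yx=-xy.\end{cases}
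\end{equation}

\begin{lem}\label{L:symplectic}
A principal weight subgroup $R$ of $\rO(V)$ whose characteristic abelian subgroups are all cyclic is one of $\rO(\ell_\pm)$ and $S_\gamma$. Each of these groups carries exactly one principal weight.
\end{lem}

\begin{proof}
By P.~Hall's theorem \cite[Thm.~5.4.9]{Go80}, $R$ is a central product $E\circ Y$. Here $E$ is extraspecial or $\{\pm1\}$, and $Y\ni-1$ is cyclic, or dihedral, semidihedral or quaternion of order at least 16. The group $E$ has a unique irreducible module $U$ with non-trivial central action. It is absolutely irreducible, and is orthogonal for plus type and symplectic for minus type. Hence $V=U\otimes V_0$, and $C_{\rO(V)}(E)$ is $\rO(V_0)$ or $\Sp(V_0)$ accordingly.

\emph{Suppose that $|Y|=2$.} As $R=E$ is centric, $\dim V_0=1$. So $R=E_\gamma$, acting on $U_\gamma$ with a multiple of the standard form. The case $\gamma=0$ gives $\rO(\ell_\pm)$, so let $\gamma\ge1$. Every automorphism of $R$ is induced by a similarity of $V$, unique up to scalars. Its multiplier modulo squares defines a homomorphism
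\[\Out(R)=\rO^+_{2\gamma}(2)\longrightarrow\{\pm1\}\]
with kernel $\Out_V(R)$. A similarity normalizing the diagonal subgroup of $R$ permutes the coordinate lines. These are isometric, so its multiplier is a square. Thus the kernel contains the stabilizer of a maximal singular subspace. This has odd index in $\Omega^+_{2\gamma}(2)$, so the kernel contains $\Omega^+_{2\gamma}(2)$.

If $x\in R$ has order 4, then by \eqref{E:transvection} the similarity $1+x$ induces a transvection, which lies outside $\Omega^+_{2\gamma}(2)$. Hence, if 2 is a square, $\Out_V(R)=\rO^+_{2\gamma}(2)$ and there is no weight. Otherwise $\Out_V(R)=\Omega^+_{2\gamma}(2)$ and there is exactly one. In that case $1+x$ also shows that rescaling the form does not change the isometry class of $(V,R)$, so $R=S_{\gamma-1}$.

\emph{Suppose that $|Y|\ge4$.} Let $Z$ be the largest cyclic subgroup of $Y$, and let $j\in Z$ have order 4. If $E$ has minus type, take a quaternion factor $\langle x,y\rangle$ of $E$, and replace $x$, $y$ and each $d\in Y\setminus Z$ by $xj$, $yj$ and $dxy$. In this way we may assume that $E=E_\gamma$, and then $Y=R\cap\rO(V_0)$.

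The subgroups $EZ=C_R(\Phi(R))$ and $Z=Z(EZ)$ are characteristic in $R$. A 2-element of $\rO(V_0)$ normalizing $Y$ acts trivially on $R/EZ$, on $EZ/Z$ and on the composition factors of $Z$. By Lemma~\ref{L:absorb}(2) it lies in $Y$. Therefore $Y$ is a Sylow 2-subgroup of $\rO(V_0)$. Since $Y$ has no elementary abelian subgroup of order 8, we get $\dim V_0=2$. Then $Y$ is not cyclic, so $|Y|\ge16$. Hence $V_0\cong U_1$, the element 2 is a square, and $R=S_\gamma$.

It remains to compute $\Out_V(S_\gamma)$ in this case. The normalizer acts on $EZ/Z\cong\bbF_2^{2\gamma}$, preserving the commutator form. An element of the kernel sends $e\in E$ to some $ez$ with $z\in Z$, and $z=\pm1$ because $(ez)^2=e^2$. So it induces an inner automorphism of $E$, and lies in $E\,N_{\rO(U_1)}(D)=ED=R$. Each non-trivial element of $EZ/Z$ has a representative $x\in E\langle j\rangle$ with $x^2=-1$. By \eqref{E:transvection}, the isometry $(1+x)/\sqrt2$ normalizes $R$ and induces the corresponding transvection. Hence $\Out_V(R)=\Sp_{2\gamma}(2)$.
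\end{proof}

\subsection{Wreath products and direct products}

For $c\ge1$, let $A_c$ be the elementary abelian group of order $2^c$ in its regular action. For a 2-group $R\le\rO(V)$ containing $-1$, put
\[R^\sharp=\{x\in R\mid[x,R]\le\{\pm1\}\}.\]

\begin{lem}\label{L:wreath}
Let $R_1\le\rO(V_1)$ be a 2-group whose only central involution is $-1$. Let $R=R_1\wr A_c$ act on the orthogonal sum $V$ of copies $V_a$ \textup($a\in A_c$\textup) of $V_1$, and assume that $(|R_1|,c)\ne(2,1)$. Then $(V,R)$ determines $c$ and $(V_1,R_1)$, and $R^\sharp\cong Z(R_1)\times A_c$. The groups $R$ and $R_1$ carry the same number of principal weights.
\end{lem}

\begin{proof}
Let $x\in R^\sharp$, and let $g\ne1$ be an element of the base group supported on one summand. If $x$ moves the summands, then $[x,g]$ is non-trivial on exactly two of them, and acts as $g^{\pm1}$ on one. As $[x,g]=\pm1$ for every such $g$, this forces $c=1$ and $|R_1|=2$. So $x$ lies in the base group, and then $[x,g]=1$. Commutation with $A_c$ now gives
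\[R^\sharp=\{(\chi(a)z)_a\mid z\in Z(R_1),\ \chi\in\operatorname{Hom}(A_c,\{\pm1\})\}.\]
The $V_a$ are the common eigenspaces of the involutions of this group. This proves the first two assertions.

It also follows that $N_{\rO(V)}(R)$ permutes the $V_a$. It does so through $A_c\rtimes\GL_c(2)$, all of which is realized by permutation matrices. The kernel consists of the tuples of elements of $N_{\rO(V_1)}(R_1)$ that are congruent modulo $R_1$. The centralizer of $R$ is the diagonal copy of that of $R_1$. Hence $R$ is centric if and only if $R_1$ is, and $\Out_V(R)\cong\Out_{V_1}(R_1)\times\GL_c(2)$.
\end{proof}

\begin{prop}\label{P:weights}
\begin{enumerate}[\rm(1)]
\item The basic subgroups are, without repetition, the groups
\[R_0\wr A_{c_1}\wr\cdots\wr A_{c_m}\qquad(m\ge0,\ c_i\ge1),\]
where $R_0=S_\gamma$, or $R_0=\rO(\ell_\pm)$ and $c_1\ge2$ if $m>0$.
\item The principal weight subgroups of $\rO(V)$ are the direct products of basic subgroups, along orthogonal decompositions of $V$, in which every multiplicity is a triangular number. The multiplicities are determined by the subgroup, and each such subgroup carries exactly one principal weight.
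\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemmas~\ref{L:symplectic} and~\ref{L:wreath}, the listed groups are basic, with centre $\{\pm1\}$, and carry one principal weight each. There is no repetition by Lemma~\ref{L:wreath}, since $S_\gamma^\sharp$ has an element of order 4 while $R^\sharp$ is elementary abelian for $m>0$.

Let $R$ be basic. By Lemma~\ref{L:symplectic} we may assume that $R$ has a non-cyclic characteristic elementary abelian subgroup $E$, and we take $E$ minimal. Then $E\cap Z(R)=\{\pm1\}$. The characteristic subgroup $E\cap R^\sharp$ is larger than $\{\pm1\}$, so $E\le R^\sharp$. The commutator pairing identifies $A=R/C_R(E)$ with the dual of $E/\{\pm1\}$. Hence $A$ permutes the common eigenspaces $V_a$ of $E$ regularly.

Let $R_a$ be the image of $C_R(E)$ in $\rO(V_a)$. The normalizer of $R$ normalizes $\prod_aR_a$, so $C_R(E)=\prod_aR_a$ by Lemma~\ref{L:absorb}(1). Identify each $V_a$ with $V_1$ by an element of $R$. Then $R\le R_1\wr A$, with equality by orders. Here $Z(R_1)\cong Z(R)$. Also $R$ is not dihedral of order 8, since $E$ is characteristic. So Lemma~\ref{L:wreath} applies, $R_1$ is basic, and we conclude by induction.

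(2) Let $R$ be a principal weight subgroup. Let $V_i$ be the common eigenspaces of its central involutions, and $R_i$ its image in $\rO(V_i)$. Then $R=\prod_iR_i$ by Lemma~\ref{L:absorb}(1). As $R$ is centric, it contains $-1_{V_i}$, and this is the only central involution of $R_i$.

For any product $R$ of 2-groups $R_i$ with this last property, the $V_i$ are the common eigenspaces of the central involutions of $R$. Hence $R$ is centric if and only if all $R_i$ are, and
\[\Out_V(R)\cong\prod\Out_{V_i}(R_i)\wr\fS_{m_i},\]
where the product is over the isometry classes of factors and the $m_i$ are their multiplicities. If this group has a character of defect zero, so has each $\Out_{V_i}(R_i)$. Thus the $R_i$ must be basic. In that case, by Clifford theory, $\dz(\Out_V(R))$ is in bijection with $\prod\dz(\fS_{m_i})$. Finally, $\fS_m$ has one character of defect zero if $m$ is triangular, and none otherwise.
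\end{proof}

\subsection{Parity and labels}

Determinant and spinor norm combine to the \emph{parity}
\[\pi\colon\rO(V)\to\Pi=\bbF_2e_+\oplus\bbF_2e_-,\]
which sends the reflection along a line isometric to $\ell_\pm$ to $e_\pm$. It is additive over orthogonal sums, and has kernel $\Omega(V)$.

From now on $n=\dim V\ge5$. If $n$ is odd, we rescale the form to make $V$ standard. Let $\Gamma$ be the group of semilinear similarities of $V$, and $\Gamma^+$ the subgroup of those with square multiplier. Its index is 1 for odd $n$ and 2 for even $n$. Conjugation by $\Gamma^+$ preserves parities, and the other elements of $\Gamma$ interchange $e_+$ and $e_-$. If $V$ is standard, we fix an orthonormal basis and let $\phi$ raise all coordinates to the $r$-th power. Then $\Gamma^+=\bbF_q^\times\rO(V)\langle\phi\rangle$.

\begin{defn}
A \emph{label} is a triple $x=(\lambda,\mu_+,\mu_-)$, where $\lambda$ is a partition into even parts, $\mu_\pm$ are partitions into distinct odd parts, and
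\[V\cong\ell_+^{\,|\lambda|+|\mu_+|}\perp\ell_-^{\,|\mu_-|}.\]
Put $\bar x=(\lambda,\mu_-,\mu_+)$. Let $\Pi(x)=\Pi$ if $\lambda$ has a part congruent to 2 modulo 4. Otherwise let $\Pi(x)$ be spanned by those $e_\pm$ for which $\mu_\pm\ne\emptyset$.

A $\Gamma/\bbF_q^\times$-set $\cX$ is \emph{labelled} if its $\rO(V)$-orbits $\cX_x$ can be indexed by the labels so that the following hold.
\begin{enumerate}[\rm(L1)]
\item The points of $\cX_x$ have stabilizer $\pi^{-1}(\Pi(x))$ in $\rO(V)$.
\item $\Gamma^+$ preserves $\cX_x$, and $\Gamma\setminus\Gamma^+$ maps it to $\cX_{\bar x}$.
\item If $\mu_-=\emptyset$, so that $V$ is standard, then $\phi$ fixes a point of $\cX_x$.
\end{enumerate}
\end{defn}

\begin{lem}\label{L:labelled}
Any two labelled sets are isomorphic as $\Gamma$-sets. If $V$ is standard and $n\not\equiv2\pmod4$, then $\phi$ acts trivially on them. For $n=9$ they have 26 elements.
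\end{lem}

\begin{proof}
We show that $x$ determines the conjugacy class of point stabilizers. If $\Pi(x)=\Pi$, then $\cX_x$ is a point, and (L2) gives its stabilizer. Otherwise one of $\mu_\pm$ is empty. If $\mu_+=\emptyset$, then $|\mu_-|\equiv n\pmod2$, so $n$ is even by our normalization, and we may pass to $\bar x$. So let $\mu_-=\emptyset$, and put $\Gamma_0=\bbF_q^\times\Omega(V)\langle\phi\rangle$.

As $\phi$ preserves parities, it fixes every point of $\cX_x$. These points therefore have stabilizer $\Gamma_0\pi^{-1}(\Pi(x))$ in $\Gamma^+$. If $\mu_+\ne\emptyset$, this is their stabilizer in $\Gamma$. If $\mu_+=\emptyset$, then $\Pi(x)=0$ and $\cX_x$ is $\Gamma$-stable. In this case $\Gamma_0$ is the kernel of $\Gamma^+$ on $\cX_x$, so it is normal in $\Gamma$. The quotient is dihedral of order 8, and contains $\Gamma^+/\Gamma_0\cong\Pi$. The point stabilizers are complements to $\Pi$, and these complements are all conjugate.

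This also shows that $\phi$ acts trivially for odd $n$. If $V$ is standard and $4\mid n$, then $((n),\emptyset,\emptyset)$ is a label, so $\Gamma_0\unlhd\Gamma$. As $\Gamma_0$ fixes a point in each $\Gamma$-orbit, it acts trivially.

Let $n=9$. The pairs $(\mu_+,\mu_-)$ with $|\mu_-|$ even and total size $1,3,5,7,9$ number $1,1,2,3,6$. They admit $5,3,2,1,1$ choices of $\lambda$, which gives 21 labels. We have $\Pi(x)=\Pi$ unless $\mu_-=\emptyset$ and $(\lambda;\mu_+)$ is one of $(8;1)$, $(4,4;1)$, $(4;5)$, $(\emptyset;9)$, $(\emptyset;5,3,1)$. These five orbits have two points each.
\end{proof}

\begin{lem}\label{L:triality}
Let $V$ be standard of dimension 8, so that $\Out(P\Omega(V))=\fS_4\times\langle\phi\rangle$. Let this group act on a set $\cX$ which is labelled as a $\Gamma$-set. Then $\phi$ acts trivially. As an $\fS_4$-set, $\cX$ consists of four fixed points, three copies of $\{1,2,3,4\}$, and two copies of the set of its two-element subsets.
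\end{lem}

\begin{proof}
By Lemma~\ref{L:labelled}, $\phi$ acts trivially. The group $T=\Gamma/\Gamma_0$ is a Sylow 2-subgroup of $\fS_4$, and the diagonal automorphisms form the normal four-group $\Delta$. Reflections do not induce diagonal automorphisms, so we may take $e_+=(12)$ and $e_-=(34)$.

Each $\mu_\pm$ is one of $\emptyset$, $(3,1)$, $(5,1)$, $(7,1)$, $(5,3)$. There are two labels with $\Pi(x)=0$, three with $\Pi(x)=\langle e_+\rangle$ and three with $\Pi(x)=\langle e_-\rangle$. There are eight with $\Pi(x)=\Pi$, four of which satisfy $x=\bar x$. So the $T$-orbits are four fixed points, three copies of $T/\langle e_+\rangle$, two of $T/\Pi$ and two of $T/\langle(13)(24)\rangle$. On the last twelve points, $\Delta$ has orbits of length 2.

Thus $T$ preserves every $\Delta$-orbit of length 1 or 4. So do its conjugates, and these generate $\fS_4$. This gives the first seven orbits. Four of the other twelve points have stabilizer $\Pi$ in $T$. They have stabilizer $\Pi$ in $\fS_4$, since $T$ is the only subgroup strictly between these two groups. As $\Pi$ fixes two of the six points of $\fS_4/\Pi$, we obtain two orbits of this type.
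\end{proof}

\subsection{Principal weights of $\Omega(V)$}

\begin{prop}\label{P:weights-labelled}
The set $\Alp(B_0(\Omega(V)))$ is labelled.
\end{prop}

\begin{proof}
We have $\pi(\rO(\ell_\pm))=\langle e_\pm\rangle$ and $\pi(S_0)=\Pi$. For $\gamma\ge1$ we have $\pi(S_\gamma)=0$, since each tensor factor acts on an even number of copies of its space. The wreath products in Proposition~\ref{P:weights} do not change the parity. Indeed, an involution of $A_c$ is a product of $2^{c-1}$ interchanges of two summands, all of the same parity. If $c=1$, its $(-1)$-eigenspace is standard of even dimension. So in all cases its parity is 0.

The basic subgroups $R$ thus fall into four families. Counting compositions gives their numbers in dimension $2^d$:
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|ccc}
R_0&\pi(R)&d=0&d=1&d\ge2\\\hline
S_\gamma\ (\gamma\ge1)&0&0&0&2^{d-2}\\
S_0&\Pi&0&1&2^{d-2}\\
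\rO(\ell_+)&\langle e_+\rangle&1&0&2^{d-2}\\
\rO(\ell_-)&\langle e_-\rangle&1&0&2^{d-2}
\end{array}\]
The underlying spaces are sums of copies of $\ell_+$ in the first three families, and of $\ell_-$ in the last.

Let $P(t)=\prod_{i\ge1}(1-t^i)^{-1}$ and $\vartheta(t)=\sum_{i\ge0}t^{i(i+1)/2}$. Iterating Gauss's identity $P(t)=\vartheta(t)P(t^2)^2$ gives $\prod_{d\ge2}\vartheta(t^{2^d})^{2^{d-2}}=P(t^4)$. So the products with triangular multiplicities formed from the first, the second, and either of the last two families are counted, by dimension, by
\[P(t^4),\qquad\vartheta(t^2)P(t^4)=\prod_{i\text{ odd}}\frac1{1-t^{2i}},\qquad\vartheta(t)P(t^4)=\prod_{i\text{ odd}}(1+t^i).\]
Accordingly, we match these products with the partitions into multiples of 4, into parts congruent to 2 modulo 4, and into distinct odd parts. We use the same matching for the last two families, and merge the first two partitions into $\lambda$. The classes of principal weight subgroups $R$ of $\rO(V)$ are now indexed by the labels $x$, with $\pi(R)=\Pi(x)$.

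Lemma~\ref{L:DGN} gives the indexing of the orbits and (L1). An element of $\Gamma$ carries a basic factor to one with the same parameters $\gamma$ and $c_i$. It preserves or interchanges $\ell_\pm$ according to its multiplier, which gives (L2).

If $\mu_-=\emptyset$, we may take $R$ to be generated by signed permutation matrices and by block diagonal matrices with blocks $\rho$ and 1. Then $\phi$ raises each generator to an odd power, and so acts trivially on $R/\Phi(R)$. By Lemma~\ref{L:absorb}(3) it acts trivially on $\Out_V(R)$. Hence it fixes the pairs $(R,\theta)$ of Lemma~\ref{L:DGN}, which gives (L3).
\end{proof}

\section{2-weights of $\tp F_4(q)$}\label{S:F4}

Let $\bG$ be simple of type $\tp F_4$, with split Frobenius endomorphism $F_0$ over $\bbF_r$ and split maximal torus $\bT$. Put $F=F_0^f$. Groups of $F$-fixed points are denoted by the corresponding light letters. Thus $G=\tp F_4(q)$ and $\Aut(G)=G\rtimes\langle F_0\rangle$.

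We recall some standard facts \cite[Chap.~4]{GLS98}. The long root subgroups generate $\bL\cong\Spin_8$. Its centre $E$ is a four-group with $C_{\bG}(E)=\bL$ and $N_G(E)/L\cong\fS_3$. Fix $1\ne z\in E$. Then $\bC=C_{\bG}(z)\cong\Spin_9$, and the index $|G:C|=q^8(q^8+q^4+1)$ is odd. For a 2-subgroup $R$ of $G$, let $E(R)$ consist of 1 and the conjugates of $z$ in $Z(R)$.

\begin{lem}\label{L:ER}
If $z\in Z(R)$, then $E(R)$ is equal to $\langle z\rangle$ or is $C$-conjugate to $E$.
\end{lem}

\begin{proof}
Let $y\ne z$ be an involution of $C$. Its image in $\Omega_9(q)$ has a $(-1)$-eigenspace $U$ which is standard of dimension 4 or 8, since dimensions 2 and 6 give elements of order 4 in $\bC$. The elements $y$ and $yz$ are conjugate in $\bC$, and $z$ acts as $-1$ on the 16-dimensional space $\Lie\bG/\Lie\bC$. Hence $\dim C_{\bG}(y)=\dim C_{\bC}(y)+8$. For $\dim U=4$ this is $24\ne\dim\bC$. So $\dim U=8$ if $y$ is conjugate to $z$.

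By Witt's theorem the standard subspaces of dimension 8 form one orbit under $\rO_9(q)$. They form one orbit under $C$, as their stabilizers have parity $\Pi$. Thus $\langle y,z\rangle$ is $C$-conjugate to $E$. If two elements of $E(R)\setminus\langle z\rangle$ gave different subspaces $U$, their product would be an involution with a $(-1)$-eigenspace of dimension 2, which is impossible.
\end{proof}

\begin{prop}\label{P:F4}
Let $B$ be an $F_0$-stable block of $G$ having a defect group with $z$ in its centre. Assume that exactly one block $b_C$ of $C$ and exactly one block $b_L$ of $L$ induce to $B$. Assume also that $N_G(E)/L$ has $n_1$ orbits of length 1 and $n_3$ orbits of length 3 on $\Alp(b_L)$, and no others. Then
\[|\Alp(B)|=|\Alp(b_C)|-n_3+n_1.\]
If $F_0$ acts trivially on $\Alp(b_C)$ and $\Alp(b_L)$, then it acts trivially on $\Alp(B)$.
\end{prop}

\begin{proof}
Put $b_G=B$, let $Y\in\{G,C\}$, and let $(R,\varphi)$ be a weight of $b_Y$. For $Y=G$ there is a defect group $P$ with $Z(P)\le R\le P$ \cite[Thm.~9.24]{Na98}. For $Y=C$ we have $z\in R$. By Lemma~\ref{L:ER}, $\Alp(b_Y)$ splits into two parts $\Alp(b_Y)_1$ and $\Alp(b_Y)_2$, according as $E(R)$ is $Y$-conjugate to $\langle z\rangle$ or to $E$.

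The group $N_G(R)$ normalizes $E(R)$. So both $\Alp(b_G)_1$ and $\Alp(b_C)_1$ are identified with the set of $C$-classes of weights of $b_C$ with $E(R)=\langle z\rangle$.

Similarly, $\Alp(b_Y)_2$ is the set of $N_Y(E)$-classes of weights $(R,\varphi)$ of $b_Y$ with $E\le R\le L$. For such $R$, the subgroup $N_L(R)$ is normal in $N_Y(R)$ and contains $C_G(R)$. Hence any $\varphi\in\dz(N_Y(R)/R)$ lies over weights $(R,\theta)$ of $L$, with $\bl(\theta)^G=\bl(\varphi)^G$. So $(R,\varphi)$ belongs to $b_Y$ exactly when $(R,\theta)$ belongs to $b_L$.

Conversely, let $(R,\theta)$ be a weight of $b_L$; then $E\le R$. The group $I=N_Y(R)_\theta/N_L(R)$ is the stabilizer of its class in $N_Y(E)/L$. As $I\le\fS_3$ has cyclic Sylow subgroups, $\theta$ extends to $N_Y(R)_\theta$. By Gallagher's theorem, exactly $|\dz(I)|$ weights $(R,\varphi)$ lie over it. This number is 1 for $I=1$ and $I=\fS_3$, and 0 for $|I|=2$.

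For $Y=G$ we obtain an $F_0$-equivariant bijection from $\Alp(B)_2$ to the $n_1$ fixed points. For $Y=C$, the group $N_C(E)/L$ has order 2 and has $n_3$ regular orbits, so $|\Alp(b_C)_2|=n_3$. Both assertions follow.
\end{proof}

\section{The inductive BAW condition}\label{S:BAW}

Let $\bG$ be a connected reductive group over $\bbF_q$, with Frobenius endomorphism $F$ and dual group $\bG^*$. For a semisimple element $s\in G^*$ of odd order, let $\cE_2(G,s)$ be the union of the Lusztig series $\cE(G,st)$, where $t$ runs over the 2-elements of $C_{G^*}(s)$. This is a union of blocks \cite{BM89}. They are called \emph{quasi-isolated} if $C_{\bG^*}(s)$ lies in no proper Levi subgroup. In types $\tp B$, $\tp C$ and $\tp D$, each $\cE_2(G,s)$ is a single block \cite[Thm.~21.14]{CE04}. In these types the centralizer of a semisimple element of odd order is a Levi subgroup, so only the principal block is quasi-isolated.

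\begin{thm}[{\cite[Thm.~5.7]{FLZ22}, \cite[Thm.~1.3]{FW26}}]\label{T:reduction}
Let $\bG$ be simple and simply connected, and let $G$ be the universal covering group of a simple group $S$. Consider the quasi-simple groups $\bK^{F'}$, where $\bK$ is simple and simply connected in characteristic $r$, its Dynkin diagram is a subdiagram of that of $\bG$, and $F'$ is a Steinberg endomorphism. If all their quasi-isolated blocks have iBAW-bijections, then $S$ satisfies the inductive BAW condition at the prime 2.
\end{thm}

In \cite{FLZ22} there is a further assumption on stabilizers and extensions of Brauer characters, which \cite{FW26} deduces from its known analogue for ordinary characters. The hypothesis of the theorem holds for $\bK^{F'}$ of type $\tp A$ or ${}^2\tp A$ by \cite{FLZ23}, of type ${}^3\tp D_4$ by \cite{Sc16}, and of type $\tp C$ by \cite[Thm.~1]{FM22}. In type $\tp C$ we need only the principal block of $\Sp_6$, and only for Theorem~\ref{T:F4}.

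\begin{prop}\label{P:restriction}
Let $\cM$ be the $\cO$-span of the irreducible Brauer characters of the blocks in $\cE_2(G,1)$.
\begin{enumerate}[\rm(1)]
\item A function in $\cM$ is determined by its values at the elements whose semisimple part $t$ is trivial or is such that $C_{\bG}(t)$ is not a Levi subgroup.
\item Suppose that the centralizers in $\bG$ and $\bG^*$ of all semisimple elements of odd order are Levi subgroups. Then restriction is an isomorphism from $\cM$ onto the module of $\cO$-valued functions on the unipotent classes of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
The module $\cM$ is spanned by the $\chi^0$ with $\chi\in\cE_2(G,1)$. Let $\bM$ be an $F$-stable Levi subgroup. Lusztig induction $R_{\bM}^{\bG}$ and restriction ${}^*R_{\bM}^{\bG}$ preserve Lusztig series \cite[Prop.~15.7]{CE04}, so they map $\bbZ\cE_2(M,1)$ and $\bbZ\cE_2(G,1)$ into each other. We use two consequences of the character formula \cite[Prop.~12.2]{DM91}.
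\begin{enumerate}[\rm(a)]
\item The values of $R_{\bM}^{\bG}\xi$ or ${}^*R_{\bM}^{\bG}\xi$ at unipotent elements depend only on those of $\xi$.
\item If $tu$ is a Jordan decomposition and $\bM=C_{\bG}(t)$, then ${}^*R_{\bM}^{\bG}\xi(tu)=\xi(tu)$.
\end{enumerate}

(1) Let $\xi\in\cO\cE_2(G,1)$ vanish on the unipotent elements. Let $tu$ have odd order, with $\bM=C_{\bG}(t)$ a Levi subgroup. The central characters of the members of $\cE_2(M,1)$ have 2-power order, so they are trivial on $t$. Hence
\[\xi(tu)={}^*R_{\bM}^{\bG}\xi(tu)={}^*R_{\bM}^{\bG}\xi(u)=0.\]

(2) Injectivity follows from (1). The Brauer character table of $G$ is invertible over $\cO$, because the trace functions of the simple $kG$-modules are linearly independent. So every $\cO$-valued function on the unipotent classes is an $\cO$-combination of restrictions of characters $\chi\in\Irr(G)$. Let $\chi\in\cE_2(G,s)$, and let $\bM$ be dual to $C_{\bG^*}(s)$. Then $\chi=\pm R_{\bM}^{\bG}(\hat s\xi)$, where $\xi\in\cE_2(M,1)$ and $\hat s$ is a linear character of $M$ that is trivial on unipotent elements \cite[Prop.~8.26, Thm.~8.27]{CE04}. By (a), $\chi$ agrees on the unipotent elements with $\pm(R_{\bM}^{\bG}\xi)^0\in\cM$.
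\end{proof}

\subsection{Groups of types $\tp B_n$, $\tp D_n$ and ${}^2\tp D_n$}

We return to the notation of Section~\ref{S:orth}.

\begin{lem}\label{L:unipotent}
The set of unipotent classes of $\Omega(V)$ is labelled.
\end{lem}

\begin{proof}
Let $J_i$ be a unipotent Jordan block of size $i$ over $\bbF_r$, with a non-degenerate invariant form. This form is alternating for even $i$. It is symmetric for odd $i$, and we then scale it to be standard. We use the classical description of unipotent classes \cite[Chap.~IV, \S2]{SS70}. A unipotent element $u\in\rO(V)$ gives an orthogonal decomposition $V=\bigoplus_iM_i\otimes J_i$, with $M_i$ orthogonal for odd $i$ and symplectic for even $i$. The $\rO(V)$-classes correspond bijectively to the possible sequences of isometry classes of the $M_i$. The centralizer of $u$ is the semidirect product of an $r$-group with the product of their isometry groups.

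For odd $i$ we can write, in a unique way,
\[M_i\cong\ell_+^{\,a_i}\perp\ell_-^{\,b_i}\perp\ell_+^{\,2m_i},\qquad a_i,b_i\in\{0,1\}.\]
For even $i$ put $2m_i=\dim M_i$. In this case $M_i\otimes J_i$ is hyperbolic of dimension divisible by 4, hence standard. Let $\lambda$ have $m_i$ parts equal to $2i$, and put $\mu_+=\{i\mid a_i=1\}$ and $\mu_-=\{i\mid b_i=1\}$. This indexes the $\rO(V)$-classes by the labels $x$.

A reflection of $M_i$ along $\ell_\pm$ acts as $-1$ on $\ell_\pm\otimes J_i\cong\ell_\pm^{\,i}$, so it has parity $e_\pm$. The symplectic factors are generated by elements of odd order. Hence the centralizer of $u$ has parity $\Pi(x)$, which is (L1). Conjugation by an element of $\Gamma$ rescales each $M_i$ by the multiplier. This fixes or interchanges $a_i$ and $b_i$, and gives (L2). If $\mu_-=\emptyset$, then $(V,u)$ comes from a standard space over $\bbF_r$ by extension of scalars, which gives (L3).
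\end{proof}

\begin{thm}\label{T:principal}
If $\dim V\ge5$, then the principal 2-block of $S=P\Omega(V)$ has an iBAW-bijection.
\end{thm}

\begin{proof}
Apply Proposition~\ref{P:restriction}(2) to $\Spin(V)$. It shows that $\IBr(B_0(S))$ and the set of unipotent classes of $\Omega(V)$ afford isomorphic permutation modules over $\cO$ for the group $\Gamma/\bbF_q^\times\Omega(V)$. In this group the linear similarities form a normal 2-subgroup with cyclic quotient. So $\IBr(B_0(S))$ is labelled, by Lemmas~\ref{L:Conlon} and~\ref{L:unipotent}. By Proposition~\ref{P:weights-labelled} and Lemma~\ref{L:labelled}, it is isomorphic to $\Alp(B_0(S))$ as a $\Gamma$-set.

Unless $S=P\Omega_8^+(q)$, the group $\Gamma$ induces all automorphisms of $S$ \cite[\S\S2.5, 2.7]{GLS98}. For $P\Omega_8^+(q)$, the two sets are isomorphic as $\Aut(S)$-sets by Lemma~\ref{L:triality}. Lemma~\ref{L:extension} completes the proof.
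\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:BD}]
In defining characteristic 2 this is \cite[Thm.~C]{Sp13}. In odd characteristic we apply Theorem~\ref{T:reduction}. Each group $\bK^{F'}$ is of type $\tp A$, ${}^2\tp A$ or ${}^3\tp D_4$, or is a spin group of dimension at least 5. In the last case its only quasi-isolated block is the principal block, which is covered by Theorem~\ref{T:principal}.
\end{proof}

\subsection{The principal block of $\tp F_4(q)$}

We return to the notation of Section~\ref{S:F4}. If $r\ne3$, there is exactly one class of semisimple elements of odd order in $\bG$ whose centralizer is not a Levi subgroup. They have order 3 and centralizer of type $\tp A_2\tilde{\tp A}_2$. If $r=3$ there is no such class \cite{Bo05}. The set $\cE_2(G,1)$ consists of $B_0(G)$ and two blocks of defect zero \cite[p.~349]{En00}, and these have 28 irreducible Brauer characters in all \cite[Prop.~7.14]{Ge18}. Thus $|\IBr(B_0(G))|=26$.

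\begin{prop}\label{P:F4-principal}
The block $B_0(G)$ has an iBAW-bijection.
\end{prop}

\begin{proof}
We apply Proposition~\ref{P:F4}. The involution $z$ is central in a Sylow 2-subgroup, and $b_C$ and $b_L$ are the principal blocks by the third main theorem. The groups $\bC$ and $\bL$ are split over $\bbF_r$. So they are the spin groups of standard spaces, with $F_0$ acting as $\phi$. By Proposition~\ref{P:weights-labelled} and Lemma~\ref{L:labelled}, $|\Alp(b_C)|=26$, and $F_0$ acts trivially on $\Alp(b_C)$ and $\Alp(b_L)$.

Since $N_G(E)/L$ acts faithfully on $Z(L)$, its image in the group $\fS_4$ of Lemma~\ref{L:triality} is a point stabilizer $\fS_3$. The three kinds of orbit in that lemma split as $1$, $1+3$ and $3+3$. So $n_1=4+3=7$ and $n_3=3+4=7$. Therefore $\Alp(B_0(G))$ has 26 elements, all fixed by $F_0$.

By \S\ref{SS:condition}, it remains to see that $F_0$ acts trivially on $\IBr(B_0(G))$. By Proposition~\ref{P:restriction}(1), it suffices that $F_0$ fixes the $G$-class of each element whose semisimple part is trivial or lies in the above class of order 3. The $\bG$-class of such an element contains an $F_0$-fixed element $x$. The component group $A(x)$ of its centralizer is a symmetric group of degree at most 4, or is generated by the image of $x$. For unipotent $x$, see \cite[Table~22.1.4]{LS12}. Otherwise the centralizer of the semisimple part $t$ is of type $\tp A$ with centre $\langle t\rangle$, so $t$ generates $A(x)$.

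Thus $F_0$ induces an inner automorphism of $A(x)$, and after changing $x$ we may assume that it acts trivially. The Lang--Steinberg parametrization of the $G$-classes in the $\bG$-class of $x$ by the classes of $A(x)$ commutes with $F_0$. So each of them is $F_0$-stable.
\end{proof}

\subsection{The non-unipotent quasi-isolated block of $\tp F_4(q)$}

Let $r\ne3$, and let $\epsilon=\pm1$ with $q\equiv\epsilon\pmod3$. Write the character lattice of $\bT$ as $\Lambda=\bbZ^4\cup(\frac12+\bbZ)^4$, with coordinate vectors $v_i$. We arrange that $\bL$ has the roots $\pm v_i\pm v_j$, and that $\bC$ has in addition the roots $\pm v_i$. For $\bY\in\{\bG,\bC,\bL\}$, the torus $\Lambda\otimes\overline{\bbF}_r^\times$ is a maximal torus of $\bY^*$. Let
\[s=(v_1+v_2+v_3)\otimes\omega,\]
where $\omega$ has order 3. Its centralizer in $\bY^*$ is connected. The Weyl group $W_Y(s)$ of this centralizer is generated by the reflections in the first four, three or two of the roots
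\begin{equation}\label{E:roots}
v_1-v_2,\qquad v_2-v_3,\qquad v_4,\qquad\tfrac12(v_1+v_2+v_3-v_4).
\end{equation}
So $W_Y(s)$ is $\fS_3\times\fS_3$, $\fS_3\times\fS_2$ or $\fS_3$, respectively. In each case it has index 32 in the Weyl group of $\bY$. Hence $s$ has the same orbit under all three Weyl groups. These groups contain $-1$, so the orbit is $F_0$-stable. It therefore determines a class of $Y^*$, whose elements we also denote by $s$.

Put $b_Y=\cE_2(Y,s)$. This is a single block, also for $Y=G$ \cite[Table~2]{KM13}, and $B=b_G$ is the only quasi-isolated block of $G$ outside $\cE_2(G,1)$. By \cite[Thm.~3.2]{BM89}, the Brauer homomorphism at a 2-element with connected centralizer maps the idempotent attached to $s$ to the sum of the idempotents attached to the classes that fuse to $s$. Apply this to two generators of $E$ in turn. It shows that $b_C$ and $b_L$ are the only blocks of $C$ and $L$ inducing to $B$.

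\begin{lem}\label{L:nine}
The blocks $b_G$, $b_C$, $b_L$ have 9, 6, 3 irreducible Brauer characters, all fixed by $F_0$. Those of $b_L$ are also fixed by $N_G(E)$.
\end{lem}

\begin{proof}
Let $t$ be a 2-element of $C_{Y^*}(s)$. Then $C_{\bY^*}(st)$ is connected. For $\bY=\bG$ this holds because $\bG^*$ is simply connected. In the other cases the derived group of $C_{\bY^*}(s)$ is simply connected, since the first three roots in \eqref{E:roots} are part of a basis of $\Lambda$. All components of $C_{\bY^*}(st)$ are of type $\tp A$. By Jordan decomposition \cite[Chap.~15]{CE04}, every character of $b_Y$ is therefore a linear combination of Deligne--Lusztig characters.

It follows that $\IBr(b_Y)$ spans the same space as the functions $R_{\bT'}^{\bY}(\theta)^0$, where $(\bT',\theta)$ runs over the $Y$-classes of pairs corresponding to $s$. Extended by zero, such a function is $|T'|_2^{-1}\sum_\eta R_{\bT'}^{\bY}(\theta\eta)$, the sum being over the characters $\eta$ of $T'$ of 2-power order. Its projection to the span of $\cE(Y,s)$ is $|T'|_2^{-1}R_{\bT'}^{\bY}(\theta)$. These projections are non-zero and orthogonal, so our functions form a basis.

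The tori $\bT'$ have the types $\epsilon w$, where $w$ runs over the conjugacy classes of $W_Y(s)$. This gives the numbers 9, 6, 3. As $\theta$ has order 3, the automorphism $F_0$ sends $R_{\bT'}^{\bY}(\theta)$ to $R_{\bT'}^{\bY}(\theta^{\pm1})$. These are equal, since the Weyl group contains $-1$. For $\bY=\bL$ the three tori have distinct orders, namely $(q-\epsilon)^2$ times $(q-\epsilon)^2$, $q^2-1$ and $q^2+\epsilon q+1$. So $N_G(E)$, which preserves $b_L$, also fixes each basis element.
\end{proof}

\begin{prop}\label{P:F4-isolated}
The block $B$ has an iBAW-bijection.
\end{prop}

\begin{proof}
By the degree formula of Jordan decomposition, the defect groups of $b_Y$ have order $|C_{Y^*}(s)|_2$. For $Y=G$ and $Y=C$ these orders agree:
\[|\SL_3(\epsilon q)|_2^2=(q-\epsilon)_2^2\,(q^2-1)_2^2=|\GL_3(\epsilon q)|_2\,|\SL_2(q)|_2.\]
Here a negative argument denotes the unitary group. So a defect group of $b_C$ is a defect group of $B$, and it has $z$ in its centre.

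By Theorem~\ref{T:BD} for $\Omega_9(q)$ and $P\Omega_8^+(q)$, the statements of Lemma~\ref{L:nine} on $b_C$ and $b_L$ hold also for their weights. Thus $n_1=3$ and $n_3=0$ in Proposition~\ref{P:F4}, and $\Alp(B)$ has $6-0+3=9$ elements, all fixed by $F_0$. The same is true of $\IBr(B)$. As $\Out(G)$ is cyclic, this suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:F4}]
We apply Theorem~\ref{T:reduction}. The proper connected subdiagrams have types $\tp A_1$, $\tp A_2$, $\tp C_3$, $\tp B_2$ and $\tp B_3$. The first three are among the known cases, and the last two are covered by Theorem~\ref{T:principal}. In type $\tp F_4$, a quasi-isolated block has defect zero or is covered by Proposition~\ref{P:F4-principal} or~\ref{P:F4-isolated}.
\end{proof}

\end{document}
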